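# The Wideband Slope of Interference Channels: Exact Optimality of TDMA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the scalar complex $K$-user Gaussian interference channel at fixed bandwidth and low power. Shen and Høst-Madsen showed that, for each $\sigma>0$, the sum wideband slope is at most $2+\sigma$ on an open set that depends on $\sigma$ and has the all-ones channel in its closure. We remove both $\sigma$ and the limit of vanishing power. On one such open set, TDMA achieves the sum capacity at all powers below a positive threshold, so the slope is exactly $2$. The same holds for symmetric channels, and for all two-user channels, whose cross links are slightly weaker than their direct links. As an application, we show that the sum capacity and the slope of general Gaussian interference channels are uncomputable.

## I. Introduction

At low signal-to-noise ratio (SNR), the first two terms in the expansion of capacity determine the minimum energy per bit and the wideband slope $\mathcal S_0$ [3]. Interference affects only the second. We study the sum slope when the bandwidth is fixed and the power tends to zero, the low-rate regime of [1].

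The reference point is the channel $\underline 1$, all of whose coefficients equal one. Time division (TDMA) is optimal for it, and $\mathcal S_0=2$. Theorem 12 of [1] gives, for each $\sigma>0$, an open set $\tilde{\mathcal C}_\sigma$ with $\underline 1$ in its closure on which $\mathcal S_0\le 2+\sigma$. This leaves open whether TDMA is optimal on a set of positive measure. Even for two symmetric users, the bounds in [2] do not meet when the cross gain is just below one.

Other converse results do not close this gap. The sum capacity is known for noisy interference [8]–[10], where treating interference as noise is optimal; see [11] for recent work near interference-free channels. For two users at low power, that regime requires the two normalized cross amplitudes to sum to less than one. The bounds of Sato [4] and Kramer [5] extend to $K$ users and are tight for rank-one channels and certain Z-like channels [6], [7]. Nam [12], [13] improved the bounds for weak interference, and determined the symmetric real two-user sum capacity to within $0.104$ bit at moderate interference. To our knowledge, TDMA has not been shown to achieve the sum capacity, or the slope, on any open set of channels, even for $K=2$.

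Our main result is that there is an open set $\tilde{\mathcal C}$, with $\underline 1$ in its closure, on which
$$C_{\rm sum}=\log\Big(1+\sum_j|C_{jj}|^2P_j\Big)$$
for all sufficiently small powers. Thus the theorem of [1] holds with $\sigma=0$. A Z-channel bound gives each receiver some of the interfering codewords for free. We keep track of the information given away, and show that it outweighs the excess of that bound over TDMA.

The proof also shows that nearly optimal codes occupy nearly orthogonal subspaces. This lets us encode quantum graph colouring in an interference channel, and conclude that no algorithm approximates the sum capacity or the slope of all channels.

## II. System Model and Preliminaries

The channel is $y_j=\sum_iC_{ji}x_i+z_j$, $1\le j\le K$, where $K\ge2$, $C_{jj}\ne0$, the noise is i.i.d. $\mathcal{CN}(0,1)$, and user $j$ has average power at most $P_j$. Logarithms are natural. Put
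$$c_{ji}=C_{ji}/C_{ii},\qquad p_j=|C_{jj}|^2P_j,\qquad p=\sum_jp_j .$$

### A. Real Representation

For block length $n$, let $d=2n$ and identify $\mathbb C^n$ with $\mathbb R^d$. A complex number acts as a scaled rotation, and its conjugate as the transpose. After scaling and removing means,
$$Y_j=X_j+\sum_{i\ne j}c_{ji}X_i+Z_j,\qquad Z_j\sim\mathcal N(0,\mathbf I).$$
The inputs $X_j\in\mathbb R^d$ are independent, have mean zero, and take finitely many values. Their covariances satisfy $\operatorname{Tr}V_j\le dp_j$. Circular symmetry is not assumed. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Frobenius norm.

### B. Performance Measures

**Definition 1.** Under the equal power constraint $P_1=\dots=P_K=P$, the sum slope is
$$\mathcal S_0=\limsup_{P\downarrow0}\frac{p^2}{p-C_{\rm sum}}.$$

This equals $-2\dot C_{\rm sum}(0)^2/\ddot C_{\rm sum}(0)$, as in [1], whenever a second-order expansion exists.

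TDMA with time fractions $p_j/p$ achieves the sum rate $\log(1+p)$, whose slope is $2$. By Fano's inequality, TDMA is optimal if, for all block lengths and inputs,
$$\mathcal R\triangleq\sum_jI(X_j;Y_j)\ \le\ T\triangleq\frac d2\log(1+p).$$

### C. Gaussian Observations

Stack the inputs into $\mathbf X$, with covariance $V=\operatorname{diag}(V_j)$. For a complex matrix $A$ with $K$ columns, the observation $A\mathbf X+\mathbf Z$ in standard Gaussian noise has *Gram matrix* $S=A^*A$. Its mutual information with $\mathbf X$ depends only on $S$ and is denoted $I(S)$. Gram matrices of observations with independent noises add. For Gaussian inputs with the same covariances the information is
$$I_G(S)=\tfrac12\log\det(\mathbf I+V^{1/2}SV^{1/2}).$$

The difference $N(S)=I_G(S)-I(S)$ is the divergence between the observation and its Gaussian counterpart. If $S\preceq S'$, the observation for $S$ is obtained from that for $S'$ by a linear map and added Gaussian noise. Data processing therefore gives
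$$0\le N(S)\le N(S')\qquad(0\preceq S\preceq S').\tag{1}$$

Let $\Gamma$ be the conditional covariance of $\mathbf X$ given the observation. We use the following identities [14]–[16]. Along a segment of Gram matrices with direction $\dot S$,
$$\dot I=\tfrac12\mathbb E\operatorname{Tr}(\dot S\Gamma),\qquad \ddot I=-\tfrac12\mathbb E\operatorname{Tr}(\dot S\Gamma\dot S\Gamma)\le0.\tag{2}$$
They hold for Gaussian inputs too, and extend to singular $S$ by continuity.

For a set $\mathcal A$ of users, $S_{\mathcal A}$ is $S$ with all other rows and columns set to zero. We write $I_j(s)$, $I_{G,j}(s)$ and $N_j(s)$ when the only nonzero entry is $S_{jj}=s$.

**Lemma 2.** Let $j\in\mathcal A$ and $S\succeq0$, with $S_{ji}=c_{ji}$ for all $i\in\mathcal A$. Then
$$I(X_j;Y_j)\le I(S_{\mathcal A})-I(S_{\mathcal A\setminus j}).$$

This is the side-information argument of [4]–[6] and [1], written in terms of Gram matrices. Appendix A gives the proof.

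## III. A Z-Channel Outer Bound With Remainder

Section III-A bounds $\mathcal R$ by $T$, plus a small multiple of the overlap between the users, minus some nonnegative remainders. Section III-B bounds the overlap by those remainders. Section III-C combines the two.

### A. Nearly Degraded Channels

Order the users cyclically as $k,k+1,\dots,k-1$, with indices modulo $K$. Let $H^k$ be the Hermitian matrix with unit diagonal such that $H^k_{ji}=c_{ji}$ whenever $j$ precedes $i$. It describes the Z-channel for this order.

For a Hermitian matrix $A$, let $\|A\|_c\in[0,\infty]$ be the least $a$ such that all $|A_{jj}|\le a$ and every off-diagonal entry can be written as
$$A_{ji}=x\,c_{ji}+y\,\bar c_{ij},\qquad x,y\in\mathbb R,\quad |x|+|y|\le a.$$

**Definition 3.** Let $M\ge1$ and $0<\delta\le1/M$. A channel is *$(M,\delta)$-nearly degraded* if, for each $k$, there are $\gamma_k\in(0,\delta]$ and a row vector $z$ with entries of modulus one such that
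$$H^k\succeq\gamma_k\mathbf I,\qquad \|H^k-z^*z\|_c\le M\gamma_k.$$

Such a channel has all $|c_{ji}|\le1$. In this section, the constants implied by $\lesssim$ and $O(\cdot)$ depend only on $K$ and $M$.

Let $0<\epsilon\le1/(2K)$, to be chosen later, and assume $p\le\epsilon/2$. Obtain $\hat V_j$ from $V_j$ by lowering every eigenvalue above $\epsilon$ to $\epsilon$. Define
$$b_{ji}=\|\hat V_j^{1/2}c_{ji}\hat V_i^{1/2}\|_2^2,\qquad b=\sum_{j\ne i}b_{ji},\qquad \tau=\sum_j\operatorname{Tr}(V_j-\hat V_j),\qquad q=b+\tau .$$
Here $b$ measures the overlap of signal and interference, and $\tau$ the energy removed by truncation. Both vanish for TDMA. Also put
$$\Psi(S)=\sum_jI_{G,j}(S_{jj})-I_G(S).$$

**Lemma 4.** Suppose all $|c_{ji}|\le1$.

(a) If $S,S'\succeq0$ have diagonal entries at most one and $\|S\|_c,\|S'\|_c\le2$, then $|\Psi(S)-\Psi(S')|\lesssim\|S-S'\|_c\,q$.

(b) If $z$ has entries of modulus one, then $I_G(z^*z)\le T-\epsilon\tau/(8K)$.

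Appendix B gives the proof.

**Lemma 5.** Consider a nearly degraded channel. Fix $k$, let $\mathcal B$ be the set of the other users, and put
$$H_{\mathcal B}=H^k_{\mathcal B}=H^{k+1}_{\mathcal B},\qquad J_k=I_k(1)+I(H_{\mathcal B})-I(H^{k+1}).$$
Then
$$\mathcal R\le T+O(\gamma_kq)-\frac{\epsilon\tau}{8K}-\big[N(H_{\mathcal B})-N(H_{\mathcal B}-\gamma_k\mathbf I_{\mathcal B})\big]-J_k,\tag{3}$$
$$\mathcal R\le T+O(\gamma_{k+1}q)-\big[N_k(1)-N_k(1-\gamma_{k+1})\big].\tag{4}$$

Appendix C gives the proof.

### B. The Cost of Overlap

Take two disjoint groups of users. Let the row vector $u$ and the matrix $S_X\succeq0$ be supported on the first group, and let $w$ and $S_W\succeq0$ be supported on the second. Put $X=u\mathbf X$ and $W=w\mathbf X$. For $s,t\ge0$ and real $\rho$ with $\rho^2\le st$, define
$$S(s,t,\rho)=S_X+S_W+s\,u^*u+t\,w^*w+\rho(u^*w+w^*u),$$
$$J(s,t,\rho)=I(S(s,t,0))-I(S(s,t,\rho)).$$
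Thus $J$ is the information lost when the two groups interfere.

By (2), $J$ is convex in $\rho$. Its value and derivative vanish at $\rho=0$, where the groups are conditionally independent. Hence
$$J\ge0,\qquad J(s,t,\rho)/\rho\ \text{ is nondecreasing for }\rho>0.\tag{5}$$

Let $N_X(s)=N(S_X+s\,u^*u)$. Let $G_X(s)$ be the error covariance of the best linear estimate of $X$ from the observation with that Gram matrix. Define $N_W$ and $G_W$ in the same way.

**Lemma 6.** There are absolute constants $\omega_0,L>0$ with the following property. For each $\omega\in(0,\omega_0]$ there is $\delta(\omega)>0$ such that, if $\Theta,\tau\ge0$ and $\gamma_X,\gamma_W\in(0,\delta(\omega)]$ satisfy

1. $N_X(1)-N_X(1-\gamma_X)\le\gamma_X\Theta$ and $N_W(1)-N_W(1-\gamma_W)\le\gamma_W\Theta$,
2. $J(1,1,1)\le\delta(\omega)\Theta$,
3. each of $\operatorname{Cov}X$ and $\operatorname{Cov}W$ is at most $\omega\mathbf I$ plus a positive semidefinite matrix of trace at most $\tau$,

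then
$$\operatorname{Tr}\big(G_X(1)G_W(1)\big)\le L(\omega\Theta+\tau).$$

Appendix D gives the proof. Overlapping codes that can be decoded jointly have $J\approx0$, so condition 2 alone cannot bound the overlap. Condition 1 limits how much better than a linear estimator a receiver can do. What matters in the conclusion is that the coefficient of $\Theta$ can be made arbitrarily small, independently of the block length.

Two earlier ideas are related to this lemma. That good codes act like Gaussian noise at weaker receivers underlies the corner-point results in [18], [19]. Hermite expansions were applied to interference channels in [17], there to perturb Gaussian inputs.

### C. Sum Capacity and Sum Slope

**Theorem 7.** For every $K\ge2$ and $M\ge1$ there are $\delta,p_0>0$ such that every $(M,\delta)$-nearly degraded channel with $p\le p_0$ has
$$C_{\rm sum}=\log(1+p).$$
Moreover, with $\epsilon=2p_0$, all inputs of every block length satisfy
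$$T-\mathcal R\ \ge\ q\,\min_k\gamma_k.\tag{6}$$

Appendix E gives the proof. We can now state the improvement of [1, Theorem 12].

**Theorem 8.** For every $K\ge2$ there are $\delta,p_0>0$ such that $C_{\rm sum}=\log(1+p)$ for all $p\le p_0$, and hence $\mathcal S_0=2$, for each of the following:

(a) every channel in an open set $\tilde{\mathcal C}\subset\mathbb C^{K\times K}$ with $\underline 1\in\operatorname{cl}(\tilde{\mathcal C})$;

(b) the symmetric channel $C_{jj}=1$, $C_{ji}=\alpha$ for $i\ne j$, where $1-\delta\le\alpha<1$;

(c) when $K=2$, every channel with $1-\delta\le|c_{12}|,|c_{21}|<1$, whatever its phases.

Appendix F gives the proof. If the coefficients have a joint density that is positive near $\underline 1$, part (a) shows that TDMA is exactly optimal with positive probability. In part (b), the bound of [1, Theorem 11] is strictly greater than $2$.

The set $\tilde{\mathcal C}$ cannot in general be a full neighbourhood of $\underline 1$: two symmetric users with $\alpha>1$ have slope $4$ [2].

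## IV. Uncomputability of the Sum Capacity and the Sum Slope

It is natural to ask for the slope of every channel. We use (6) to show that no computable answer exists.

Let $\mathcal G$ be a simple graph with $v$ vertices and nonempty edge set $\mathcal E$. Assign to each vertex $x$ three orthogonal projections $\Pi_{x1},\Pi_{x2},\Pi_{x3}$ on $\mathbb C^m$ that sum to the identity. Define
$$\mu(\mathcal G)=\inf\frac1{m|\mathcal E|}\sum_{xy\in\mathcal E}\sum_{a=1}^3\operatorname{Tr}(\Pi_{xa}\Pi_{ya}),$$
where the infimum is over all $m$ and all assignments. The noncommutative Max-3-Cut of $\mathcal G$ is $(1-\mu(\mathcal G))|\mathcal E|$. We use the following consequence of $\mathrm{MIP}^*=\mathrm{RE}$ [20].

**Theorem 9** (Harris [21]; see also Culf and Mastel [22]). There is $\mu_0>0$ such that no algorithm decides whether $\mu(\mathcal G)=0$ or $\mu(\mathcal G)>\mu_0$, given that one of the two holds.

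Take $\delta$ and $p_0$ from Theorem 7 with $K=3$ and $M=4$, and fix a rational $\alpha\in[1-\delta,1)$. The *channel of $\mathcal G$* has $3v$ users $(x,a)$ and unit direct gains. The cross gain is $\alpha$, in both directions,

- between $(x,a)$ and $(x,a')$ for $a\ne a'$, and
- between $(x,a)$ and $(y,a)$ for $xy\in\mathcal E$.

All other gains are zero.

**Theorem 10.** There is $\kappa>0$ such that, for every $\mathcal G$ and every common power $0<P\le p_0/3$, the channel of $\mathcal G$ satisfies
$$\kappa\,\mu(\mathcal G)^2P^2\ \le\ v\log(1+3P)-C_{\rm sum}\ \le\ 6|\mathcal E|\,\mu(\mathcal G)P .$$

Appendix G gives the proof.

**Corollary 11.** Consider channels with any number of users, unit direct gains, and cross gains in $\{0,\alpha\}$. No algorithm, given such a channel and a rational $\eta>0$, computes $\mathcal S_0$ to within $\eta$. For each fixed $P\in(0,p_0/3]$, there is a constant accuracy to which no algorithm computes $C_{\rm sum}$.

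*Proof.* If $\mu(\mathcal G)=0$, then $C_{\rm sum}=v\log(1+3P)$ and $\mathcal S_0=2v$. If $\mu(\mathcal G)>\mu_0$, the capacity is smaller by at least $\kappa\mu_0^2P^2$, and
$$\mathcal S_0\le\frac{9v^2}{9v/2+\kappa\mu_0^2}<2v.$$
We may take $\kappa$ and $\mu_0$ rational. Either algorithm would then contradict Theorem 9. ∎

Nonlocal games were used in [23] to prove hardness results for multiple access channels, and network coding is known to be undecidable [24]. Corollary 11 concerns approximation, for a classical memoryless Gaussian channel with no shared entanglement.

## V. Conclusion

On an open set of channels adjacent to $\underline 1$, no scheme improves on the sum rate of TDMA at low power. This includes interference alignment, structured codes and circularly asymmetric signaling. For general channels, neither the sum capacity nor the slope can be computed.

The constant $\delta$ given by the proof is very small, and we have not found the full region in which TDMA is optimal. For two symmetric users, the known schemes [2] suggest that $\mathcal S_0=2$ throughout $1/2\le\alpha^2\le1$. We prove this only near the upper end of that interval.

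## Appendix A: Proof of Lemma 2

Let $c$ be the row vector with entries $c_{ji}$ for $i\in\mathcal A$ and zero elsewhere. Since $S_{jj}=1$, the Schur complement gives $S_{\mathcal A}-c^*c\succeq0$.

Give receiver $j$ the inputs outside $\mathcal A$, together with an observation that has Gram matrix $S_{\mathcal A}-c^*c$ and fresh noise. After subtracting the known inputs, it holds an observation $\mathcal O$ with Gram matrix $S_{\mathcal A}$. By independence of the inputs,
$$I(X_j;Y_j)\le I(X_j;\mathcal O)=I(\mathbf X;\mathcal O)-I(\mathbf X;\mathcal O\mid X_j)=I(S_{\mathcal A})-I(S_{\mathcal A\setminus j}).\qquad∎$$

## Appendix B: Proof of Lemma 4

(a) Put $\sigma=\|S-S'\|_c$. Differentiate along the segment joining the two matrices, and let $S$ now denote a point on it. Then $\|S\|\le K$, $\|S\|_c\le2$, $\|\dot S\|_c=\sigma$ and $\|\dot S\|\le K\sigma$.

We first replace $V$ by $\hat V$. Let $G$ and $\hat G$ be the error covariances for Gaussian inputs with covariances $V$ and $\hat V$. An input with covariance $V$ is one with covariance $\hat V$ plus an independent part. Revealing that part gives the first inequality below, and using the estimator designed for $\hat V$ gives the second:
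$$\hat G\preceq G\preceq\hat G+(\mathbf I-\hat GS)(V-\hat V)(\mathbf I-\hat GS)^T.$$
Since $\|\hat GS\|\le K\epsilon\le1$, we have $\operatorname{Tr}(G-\hat G)\le4\tau$. By (2), the replacement changes $\dot I_G$ by $O(\sigma\tau)$. The same applies to the diagonal part of $S$, so $\dot\Psi$ changes by $O(\sigma\tau)$.

For covariance $\hat V$, put $F_j=(\mathbf I+S_{jj}\hat V_j)^{-1/2}$. Factoring out the diagonal blocks of the determinant gives $\Psi=-\frac12\log\det(\mathbf I+E)$, where
$$E_{jj}=0,\qquad E_{ji}=F_j\hat V_j^{1/2}S_{ji}\hat V_i^{1/2}F_i\quad(j\ne i).$$
Here $\|E\|\le K\epsilon\le\frac12$, $\|F_j\|\le1$ and $\|\dot F_j\|\le\sigma$. Transposition shows that $\|\hat V_j^{1/2}\bar c_{ij}\hat V_i^{1/2}\|_2^2=b_{ij}$. The definition of $\|\cdot\|_c$ therefore gives $\|E\|_2\lesssim\sqrt b$ and $\|\dot E\|_2\lesssim\sigma\sqrt b$. Since $\operatorname{Tr}\dot E=0$,
$$|\dot\Psi|=\tfrac12\big|\operatorname{Tr}\big((\mathbf I+E)^{-1}E\dot E\big)\big|\lesssim\sigma b.$$
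Integrating along the segment proves (a).

(b) The function
$$\varphi(x)=\log(1+p)+\frac{x-p}{1+p}-\log(1+x)$$
is nonnegative. For every $d\times d$ matrix $A\succeq0$ with $\operatorname{Tr}A\le dp$,
$$\tfrac12\log\det(\mathbf I+A)\le T-\tfrac12\operatorname{Tr}\varphi(A).\tag{7}$$
For $x\ge\epsilon$ we have $\varphi'(x)\ge\epsilon/4$, so $\varphi(x)\ge\frac\epsilon4(x-\epsilon)_+$.

Take $A=\sum_jz_jV_j\bar z_j$. The left side of (7) is then $I_G(z^*z)$. Monotonicity of eigenvalues gives $\operatorname{Tr}(A-\epsilon\mathbf I)_+\ge\max_j\operatorname{Tr}(V_j-\hat V_j)\ge\tau/K$. ∎

## Appendix C: Proof of Lemma 5

Put $H'=H^k-\gamma_k\mathbf I_{\mathcal B}\succeq0$. Lemma 2 gives
$$I(X_k;Y_k)\le I(H')-I(H'_{\mathcal B}).$$
For $j\in\mathcal B$, apply Lemma 2 to $H^{k+1}$, with $\mathcal A$ consisting of $j$ and the users after it in the order $k+1,\dots,k$. These bounds telescope to $I(H^{k+1})-I_k(1)$. Hence
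$$\mathcal R\le I(H')-I(H'_{\mathcal B})+I(H_{\mathcal B})-J_k.$$

Substitute $I=I_G-N$ in the first three terms and discard $-N(H')$. By Lemma 4(a), the Gaussian terms sum to
$$\sum_jI_{G,j}(1)-\Psi(H')+\Psi(H'_{\mathcal B})-\Psi(H_{\mathcal B})=I_G(z^*z)+O(\gamma_kq).$$
Lemma 4(b) now gives (3).

For (4), obtain $H''\succeq0$ from $H^{k+1}$ by lowering the entry $(k,k)$ to $1-\gamma_{k+1}$. The same telescoping, together with $I(X_k;Y_k)\le I_k(1)$, gives
$$\mathcal R\le I(H'')-I_k(1-\gamma_{k+1})+I_k(1).$$
The Gaussian terms sum to $\sum_jI_{G,j}(1)-\Psi(H'')$, which is at most $T+O(\gamma_{k+1}q)$ by Lemma 4. Discarding $-N(H'')$ gives (4). ∎

## Appendix D: Proof of Lemma 6

All implied constants in this appendix are absolute. Assume $\omega\le1/4$, and put
$$B=\operatorname{Tr}\big(G_X(1)G_W(1)\big),\qquad m_0=\lceil\omega^{-2}\rceil,\qquad\delta(\omega)=\omega^24^{-m_0}.$$
We choose a short interval of SNR values and a small coupling $r$. We then bound the average of $J(s,s,r)$ over that interval from both sides.

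**Step 1: Choice of the interval.** Let $\Gamma_X(s)$ be the conditional covariance of $X$ for the Gram matrix $S_X+s\,u^*u$. Put
$$\Delta_X=G_X-\mathbb E\Gamma_X,\qquad D_X=\operatorname{Tr}\Delta_X.$$
The matrix $\Delta_X$ is the covariance of the difference between the conditional mean and the linear estimate. Also $G_X(s)=G_X(0)(\mathbf I+sG_X(0))^{-1}$. Thus $0\preceq\Delta_X\preceq G_X\preceq\mathbf I/s$.

By (2), $D_X=2N_X'$. By (2) and Jensen's inequality, for $s\ge1/2$,
$$D_X'=\mathbb E\operatorname{Tr}\Gamma_X^2-\operatorname{Tr}G_X^2\ge\operatorname{Tr}(G_X-\Delta_X)^2-\operatorname{Tr}G_X^2\ge-4D_X.$$
So $e^{4s}D_X(s)$ is nondecreasing on $[1/2,1]$. By condition 1, $D_X$ has average at most $2\Theta$ on $[1-\gamma_X,1]$. It follows that $D_X\lesssim\Theta$ on $[1/2,1-\gamma_X]$, and hence
$$D_X(s)\lesssim\Theta,\qquad N_X(1)-N_X(s)\lesssim(1-s)\Theta\qquad\big(\tfrac12\le s\le1-\delta(\omega)\big).\tag{8}$$
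The same statements hold for $W$.

Put $D=D_X+D_W$ and $F(s)=e^{4s}D(s)$. The function $F$ is nonnegative and nondecreasing, and $F(1-\delta(\omega))\lesssim\Theta$. The intervals $[1-4\lambda,1-\lambda]$ with $\lambda=\omega^24^{-m}$, $1\le m\le m_0$, have disjoint interiors. For one of them, therefore,
$$F(1-\lambda)-F(1-4\lambda)\lesssim\omega^2\Theta.\tag{9}$$
Fix this $\lambda$, and put
$$\mathcal W=[1-2\lambda,1-\lambda],\qquad r=\lambda/\omega.$$
Note that $\lambda\ge\delta(\omega)$, $r\le\omega/4$ and $2r^2\le\lambda$.

**Step 2: Upper bound on $J$.** Let $J_G$ be the value of $J$ for Gaussian inputs. The block determinant formula gives
$$J_G(s,t,\rho)=-\tfrac12\log\det(\mathbf I-\rho^2Q),\qquad Q=G_X(s)^{1/2}G_W(t)G_X(s)^{1/2}.\tag{10}$$
We have $G_X'=-G_X^2$, and $G_X(1)\preceq G_X(s)\preceq G_X(1)/s$ for $s\le1$. For $s,t\in[3/4,1]$ and $0\le\rho\le1/2$, this gives
$$0\le-2\partial_sJ_G=\rho^2\operatorname{Tr}\big(G_XQ(\mathbf I-\rho^2Q)^{-1}\big)\lesssim\rho^2B,\tag{11}$$
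and likewise for $\partial_t$.

Now $J=J_G+N(S(s,t,\rho))-N_X(s)-N_W(t)$. By (1), (8) and (11), for $s\in\mathcal W$,
$$J(s,s,\tfrac12)\le J(1,1,\tfrac12)+O\big(\lambda(B+\Theta)\big).$$
By (5) and condition 2, the first term on the right is at most $\lambda\Theta$. Applying (5) again,
$$J(s,s,r)\le2rJ(s,s,\tfrac12)\lesssim r^2\omega(B+\Theta).\tag{12}$$

**Step 3: The derivative of $J$.** Fix $s\in\mathcal W$ and $0\le\rho\le r$. Realize $S(s,s,\rho)$ by the observation $\mathcal O=(\Omega_X,\Omega_W,y_1,y_2)$. Here $\Omega_X$ and $\Omega_W$ have Gram matrices $S_X$ and $S_W$, and
$$y_1=sX+\rho W+\xi_1,\qquad y_2=\rho X+sW+\xi_2.$$
The Gaussian noises $\xi_1,\xi_2$ each have covariance $s\mathbf I$, and have cross-covariance $\rho\mathbf I$. They are independent of $(\mathbf X,\Omega_X,\Omega_W)$.

Define $m_X=\mathbb E[X\mid\mathcal O]$, $m_W=\mathbb E[W\mid\mathcal O]$, and
$$f_X=\mathbb E[X\mid\Omega_X,\,sX+\xi_1],\qquad f_W=\mathbb E[W\mid\Omega_W,\,sW+\xi_2].$$
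Given $\mathcal O$ and all inputs of the second group, $(\Omega_X,sX+\xi_1)$ is sufficient for $X$. Hence $f_X$ is also the conditional mean given that larger observation, and $\mathbb E[f_X\mid\mathcal O]=m_X$. The same holds for $W$.

Put $e_X=\mathbb E|f_X-m_X|^2$ and $e_W=\mathbb E|f_W-m_W|^2$. By (2) and $\mathbb E\langle X,W\rangle=0$,
$$\begin{aligned}\partial_\rho J=\mathbb E\langle m_X,m_W\rangle&=\mathbb E\langle f_X,f_W\rangle-\mathbb E\langle f_X-m_X,f_W-m_W\rangle\\&\ge\mathbb E\langle f_X,f_W\rangle-\tfrac12(e_X+e_W).\end{aligned}\tag{13}$$

**Step 4: The main term.** Given $(\xi_1,\xi_2)$, the vectors $f_X$ and $f_W$ are independent. Thus $\mathbb E\langle f_X,f_W\rangle=\mathbb E\langle a_X,a_W\rangle$, where $a_X=\mathbb E[f_X\mid\xi_1]$ and $a_W=\mathbb E[f_W\mid\xi_2]$.

Expand $a_X$ in Hermite polynomials of $\xi_1$. The constant term is zero. The Jacobian of $f_X$ with respect to $\xi_1$ is $\Gamma_X(s)$, so Gaussian integration by parts shows that the linear term is $(\mathbb E\Gamma_X)\xi_1$. Subtracting the linear estimate from $f_X$ does not change the terms of degree at least two. Their total mean square is therefore at most $D_X(s)$.

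The correlation between $\xi_1$ and $\xi_2$ is $\rho/s$. By Mehler's formula, terms of different degrees are orthogonal, and the inner product in degree $m$ is multiplied by $(\rho/s)^m$. Hence
$$\mathbb E\langle f_X,f_W\rangle\ge\rho\operatorname{Tr}\big((G_X-\Delta_X)(G_W-\Delta_W)\big)-(\rho/s)^2\sqrt{D_XD_W}.$$

Since $G_X\preceq\operatorname{Cov}X$ and $\Delta_W\preceq2\mathbf I$, condition 3 gives $\operatorname{Tr}(G_X\Delta_W)\le\omega D_W+2\tau$. The term $\operatorname{Tr}(G_W\Delta_X)$ is bounded in the same way. Also $\operatorname{Tr}(G_X(s)G_W(s))\ge B$ and $\operatorname{Tr}(\Delta_X\Delta_W)\ge0$. With (8), we obtain
$$\mathbb E\langle f_X,f_W\rangle\ge\rho B-O\big(\rho(\omega\Theta+\tau)+\rho^2\Theta\big).\tag{14}$$

**Step 5: The error term.** Put $s'=s-\rho^2/s$. The pair
$$\mathcal O_0=\big(\Omega_X,\ y_1-(\rho/s)y_2\big)$$
has Gram matrix $S_X+s'u^*u$, and its noise is independent of $\xi_2$. Let $\ell_0$ and $\ell$ be the best linear estimates of $X$ from $\mathcal O_0$ and from $\mathcal O$. Put $g=\mathbb E[X\mid\mathcal O_0]-\ell_0$, so that $\mathbb E|g|^2=D_X(s')$.

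With $\theta=\rho/\sqrt s$, the linear innovation of $y_2/\sqrt s$ relative to $(\mathcal O_0,\Omega_W)$ is $\theta(X-\ell_0)+Z'$. Here $Z'$ has mean zero and is independent of $(X,\mathcal O_0)$. The innovation has covariance $\Sigma\succeq\mathbf I$. Consequently
$$X-\ell=(\mathbf I-A)(X-\ell_0)-\theta G_X(s')\Sigma^{-1}Z',\qquad A=\theta^2G_X(s')\Sigma^{-1},$$
where $\|A\|\lesssim\rho^2$. Since $\mathbb E[X-\ell_0\mid\mathcal O_0]=g$, we have $\mathbb E\langle X-\ell,g\rangle\ge(1-\|A\|)D_X(s')$. Using $\ell+g$ as an estimator gives
$$\mathbb E|X-m_X|^2\le\mathbb E|X-\ell|^2-(1-2\|A\|)D_X(s').$$

Subtract $\mathbb E|X-f_X|^2=\operatorname{Tr}G_X(s)-D_X(s)$. The left side becomes $e_X$. By (2) for Gaussian inputs, $\mathbb E|X-\ell|^2-\operatorname{Tr}G_X(s)$ is the quantity $-2\partial_sJ_G$ bounded in (11). Thus
$$e_X\le D_X(s)-D_X(s')+O\big(\rho^2(B+\Theta)\big).$$

Add the corresponding bound for $W$. Since $s-2r^2\le s'\le s$ and $F$ is nondecreasing,
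$$D(s)-D(s')\le e^{-4s}\big(F(s)-F(s')\big)\le F(s)-F(s-2r^2).$$
Therefore
$$e_X+e_W\le F(s)-F(s-2r^2)+O\big(\rho^2(B+\Theta)\big).\tag{15}$$

**Step 6: Averaging.** By monotonicity of $F$ and (9),
$$\frac1\lambda\int_{\mathcal W}\big(F(s)-F(s-2r^2)\big)\,ds\le\frac{2r^2}\lambda\big(F(1-\lambda)-F(1-4\lambda)\big)\lesssim r\omega\Theta.$$
Insert (14) and (15) into (13), integrate over $0\le\rho\le r$, and average over $s\in\mathcal W$. Since $r\le\omega$,
$$\frac1\lambda\int_{\mathcal W}J(s,s,r)\,ds\ge\frac{r^2B}2-O\big(r^2[\omega(B+\Theta)+\tau]\big).$$
Comparison with (12) gives $B\lesssim\omega(B+\Theta)+\tau$. If $\omega_0$ is small enough, the term $\omega B$ can be absorbed into the left side. ∎

## Appendix E: Proof of Theorem 7

Let $\epsilon\le\min\{1/(2K),\omega_0/K\}$, and put
$$\omega=K\epsilon,\qquad p_0=\epsilon/2,\qquad\delta=\min\{\delta(\omega),\epsilon^2,1/M\}.$$
No implied constant below depends on $\epsilon$. Write $\Lambda=\max\{T-\mathcal R,0\}$ and $\gamma_{\min}=\min_k\gamma_k$.

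Fix $k$. In Section III-B, take
$$X=X_k,\qquad S_X=0,\qquad w_l=\bar c_{lk}\ \ (l\in\mathcal B),\qquad S_W=H_{\mathcal B}-w^*w.$$
The matrix $S_W$ is a Schur complement of $H^{k+1}$, so it is positive semidefinite. Also $S(1,1,1)=H^{k+1}$, so $J(1,1,1)=J_k\ge0$. Since $w^*w\preceq K\mathbf I_{\mathcal B}$, (1) gives
$$N_W(1)-N_W(1-\gamma_k/K)\le N(H_{\mathcal B})-N(H_{\mathcal B}-\gamma_k\mathbf I_{\mathcal B}).$$

All terms subtracted in (3) and (4) are nonnegative, and $\mathcal R\ge T-\Lambda$. Hence conditions 1 and 2 of Lemma 6 hold with
$$\gamma_X=\gamma_{k+1},\qquad\gamma_W=\gamma_k/K,\qquad\Theta=L'\big(q+\Lambda/\gamma_{\min}\big),$$
where $L'$ depends only on $K$ and $M$. Inequality (3) also gives $\tau\lesssim\delta\Theta/\epsilon\le\epsilon\Theta$. Condition 3 holds because $|w_l|\le1$. Therefore
$$\operatorname{Tr}\big(G_X(1)G_W(1)\big)\lesssim\epsilon\Theta.$$

The error covariance decreases when the Gram matrix increases, and $H_{\mathcal B}\preceq K\mathbf I_{\mathcal B}$. Thus
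$$G_X(1)\succeq\tfrac12\hat V_k,\qquad G_W(1)\succeq\sum_{l\ne k}w_lV_l(\mathbf I+KV_l)^{-1}\bar w_l\succeq\tfrac12\sum_{l\ne k}w_l\hat V_l\bar w_l .$$
The trace above is therefore at least $\frac14\sum_{l\ne k}b_{lk}$. Summing over $k$ and adding the bound on $\tau$ gives
$$q\lesssim\epsilon\big(q+\Lambda/\gamma_{\min}\big).$$

Now fix $\epsilon$, depending only on $K$ and $M$, so that the full coefficient on the right is at most $1/2$. Then $q\le\Lambda/\gamma_{\min}$.

If $\mathcal R>T$, then $\Lambda=0$, so $q=0$, and (4) gives the contradiction $\mathcal R\le T$. Hence $\mathcal R\le T$ always, and (6) follows. TDMA achieves the resulting bound on the sum rate. ∎

## Appendix F: Proof of Theorem 8

Use Theorem 7 with $M=4$, and note that $\delta<1/2$. For $0<\gamma\le\delta$ and real $\phi$, consider the channel with unit direct gains and
$$c_{ji}=1-\gamma\quad(j<i),\qquad c_{ji}=(1-\gamma)e^{\mathrm i\phi}\quad(j>i).$$
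For each $k$, let $z_j=1$ for $j\ge k$ and $z_j=e^{\mathrm i\phi}$ for $j<k$. Then
$$H^k=(1-\gamma)z^*z+\gamma\mathbf I.$$
The matrix $H^k-z^*z$ has zero diagonal, and its off-diagonal entries are $-\gamma/(1-\gamma)$ times those of $H^k$. With $\gamma_k=\gamma/2$, we obtain the strict inequalities
$$H^k\succ\gamma_k\mathbf I,\qquad\|H^k-z^*z\|_c\le\frac\gamma{1-\gamma}<4\gamma_k.\tag{16}$$
Taking $\phi=0$ proves (b).

If $0<\phi<\pi$, then $c_{ji}$ and $\bar c_{ij}$ are linearly independent over $\mathbb R$ for all $i\ne j$. The coefficients that define $\|H^k-z^*z\|_c$ then vary continuously with the channel. So $H^k\succ\gamma_k\mathbf I$ and $\|H^k-z^*z\|_c<4\gamma_k$ persist on a neighbourhood in $\mathbb C^{K\times K}$. Let $\tilde{\mathcal C}$ be the union of these neighbourhoods. Letting $\gamma,\phi\downarrow0$ shows that $\underline 1$ is in its closure. This proves (a).

For (c), take $\gamma_1=1-|c_{12}|$, the smallest eigenvalue of $H^1$, and $z=(1,c_{12}/|c_{12}|)$. Then $\|H^1-z^*z\|_c\le\gamma_1/(1-\gamma_1)\le2\gamma_1$. Treat $H^2$ in the same way, with the users exchanged. ∎

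## Appendix G: Proof of Theorem 10

Put $p=3P$ and $T=\frac d2\log(1+p)$. The numbers $\alpha$ and $\epsilon=2p_0$ are now fixed. Implied constants may depend on them, but not on $\mathcal G$, $P$ or $d$.

**Achievability.** Take any assignment of projections. Its direct sum over the three cyclic shifts of the colours has the same objective value, and every projection then has rank $n/3$ on a space $\mathbb C^n$.

Let user $j=(x,a)$ use a Gaussian code with covariance $p\Pi_j$ over blocks of $n$ symbols. Its power is $P$. Receiver $j$ projects onto the range of $\Pi_j$ and treats interference as noise. If $Q_j$ is the projected interference covariance, its rate per symbol is at least
$$\tfrac13\log(1+p)-\tfrac1n\log\det(\mathbf I+Q_j)\ge\tfrac13\log(1+p)-\tfrac1n\operatorname{Tr}Q_j.$$
Projections at the same vertex are mutually orthogonal, so
$$\sum_j\operatorname{Tr}Q_j=2\alpha^2p\sum_{xy\in\mathcal E}\sum_a\operatorname{Tr}(\Pi_{xa}\Pi_{ya}).$$
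Taking the infimum over assignments proves the right-hand inequality.

**Converse.** For arbitrary inputs, put $\Lambda=vT-\mathcal R$. Removing all users outside a vertex $x$ cannot decrease the mutual informations of its three users. It leaves the symmetric channel of Theorem 8(b). By (6) and (16),
$$T-\sum_aI(X_{xa};Y_{xa})\ge\frac{1-\alpha}2\,q_x\ge0,$$
where $q_x$ is the value of $q$ for those three users. The left sides sum to $\Lambda$. Each is therefore at most $\Lambda$, and $q_x\lesssim\Lambda$.

Put $\hat V_x=\sum_a\hat V_{xa}$. Truncation lowers $\sum_aI_{G,xa}(1)$ by at most $q_x/2$. Apply Lemma 4(a) to the truncated covariances, comparing the identity with the all-ones matrix. Then use (7), with $\hat V_x\preceq\mathbf I$ and $\varphi(t)\ge(t-p)^2/8$ on $[0,1]$. This gives
$$\sum_aI_{G,xa}(1)\le\tfrac12\log\det(\mathbf I+\hat V_x)+O(q_x)\le T-\tfrac1{16}\|\hat V_x-p\mathbf I\|_2^2+O(\Lambda).$$
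Define $\nu_j=I_{G,j}(1)-I(X_j;Y_j)$, so that $\nu_j\ge N_j(1)\ge0$. It follows that, for all $j$ and $x$,
$$\nu_j\lesssim\Lambda,\qquad\|\hat V_x-p\mathbf I\|_2^2\lesssim\Lambda.\tag{17}$$

Suppose users $i$ and $j$ interfere, and let $S$ be the Gram matrix of $X_j+\alpha X_i+Z$. By Lemma 2 and (1),
$$I(X_j;Y_j)\le I(S)-I_i(\alpha^2)\le I_{G,j}(1)-\Psi(S)+N_i(1).$$
So $\Psi(S)\le\nu_i+\nu_j$. Formula (10) with $(s,t,\rho)=(1,\alpha^2,\alpha)$ gives $\Psi(S)\ge\frac{\alpha^2}8\operatorname{Tr}(\hat V_i\hat V_j)$. Hence
$$\operatorname{Tr}(\hat V_i\hat V_j)\lesssim\Lambda.\tag{18}$$

It remains to round the matrices $A_j=\hat V_j/p$ to projections. Rounding of this kind is standard (see [21]), and we include a short argument. Put $\theta=\sqrt\Lambda/p$, fix $x$, and let
$$R=\big[A_{x1}^{1/2}\ \ A_{x2}^{1/2}\ \ A_{x3}^{1/2}\big].$$
By (17) and (18),
$$\|RR^T-\mathbf I\|_2\lesssim\theta,\qquad\|R^TR-\operatorname{diag}_a(A_{xa})\|_2\lesssim\theta.$$
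By the Hoffman–Wielandt inequality, the ordered eigenvalues of $\operatorname{diag}_a(A_{xa})$ are within Euclidean distance $O(\theta)$ of $d$ ones followed by $2d$ zeros. Rounding them gives projections $F_a$ of total rank $d$ with $\|A_{xa}-F_a\|_2\lesssim\theta$.

Let the columns of $U_a$ be an orthonormal basis of the range of $F_a$. The square matrix $U=[U_1\ U_2\ U_3]$ satisfies $\|UU^T-\mathbf I\|_2\lesssim\theta$. An orthogonal polar factor $\tilde U=[\tilde U_1\ \tilde U_2\ \tilde U_3]$ therefore satisfies $\|U-\tilde U\|_2\lesssim\theta$. The projections $\Pi_{xa}=\tilde U_a\tilde U_a^T$ sum to the identity, and $\|\Pi_{xa}-A_{xa}\|_2\lesssim\theta$.

Regard these real projections as acting on $\mathbb C^d$. For each edge $xy$, (18) and the Cauchy–Schwarz inequality give $\operatorname{Tr}(\Pi_{xa}\Pi_{ya})\lesssim\theta^2+\theta\sqrt d$. Thus
$$\mu(\mathcal G)\lesssim\theta^2/d+\theta/\sqrt d.$$
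Since $\mu(\mathcal G)\le1$, this implies $\Lambda\gtrsim\mu(\mathcal G)^2p^2d$. Fano's inequality now gives the left-hand inequality of the theorem. ∎
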